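\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}

\title{Partially $t$-intersecting partitions via concentration of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two partitions of $[n]$ \emph{partially $t$-intersect} if a part of one and a part of the other have at least $t$ common elements. Meagher and Moura conjectured that, among partitions into $\ell$ parts of size $k$, a largest partially $t$-intersecting family is obtained by keeping $t$ fixed elements together. Kupavskii proved this for all $k,t$ and large $\ell$, and showed that there are no other extremal families, using spread approximations.

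We give a short proof of his theorem. It needs neither the spread lemma nor any enumeration of partitions, and the only result that we quote is the Azuma--Hoeffding inequality. The same proof covers partitions with arbitrary prescribed part sizes bounded by $k$.
\end{abstract}

\maketitle

\section{Introduction}
We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{X}{t}$ for the family of $t$-element subsets of a set $X$.

The theorem of Erd\H os, Ko and Rado \cite{EKR} says that, for large $n$, a family in $\binom{[n]}{k}$ whose members pairwise share $t$ elements is largest when all its members contain the same $t$ elements. Analogues are known for many other objects; see the survey \cite{Ell}. They tend to be harder when the size of the objects grows with $n$. For permutations, the analogue was first proved by Ellis, Friedgut and Pilpel \cite{EFP} with representation theory. Kupavskii and Zakharov \cite{KuZa} later gave a combinatorial proof by their method of spread approximations, which rests on the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{Alw}.

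Here we consider set partitions. Two partitions \emph{partially $t$-intersect} if some $t$-element set is contained in a part of each of them. A family is \emph{partially $t$-intersecting} if every two of its members partially $t$-intersect. This notion goes back to Erd\H os and Sz\'ekely \cite{ErSz} for $t=2$, and to Meagher and Moura \cite{MeMo} in general.

\subsection{Uniform partitions}
Let $\uu_{k,\ell}$ be the family of partitions of $[k\ell]$ into $\ell$ parts of size $k$, and let $1\le t\le k$. For a $t$-element set $T$, the \emph{canonical} family $\cc^T_{k,\ell}$ consists of the members of $\uu_{k,\ell}$ in which $T$ lies inside one part. It is partially $t$-intersecting, and its size does not depend on $T$.

\begin{conj}[Meagher and Moura \cite{MeMo}]
No partially $t$-intersecting subfamily of $\uu_{k,\ell}$ is larger than $\cc^T_{k,\ell}$.
\end{conj}

Godsil and Meagher \cite{GodMe} gave an algebraic proof for $k=t=2$. Meagher, Shirazi and Stevens \cite{MSS} used the ratio bound and representations of the symmetric group to treat $t=2$, both for $k=3$ and for any $k$ with $\ell$ large. The general case for large $\ell$ is the main theorem of \cite{Kup}.

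\begin{thm}[Kupavskii \cite{Kup}]\label{thmmain}
Let $1\le t\le k$, and let $\ell$ be sufficiently large in terms of $k$ and $t$. Then every partially $t$-intersecting family $\ff\subset\uu_{k,\ell}$ satisfies $|\ff|\le|\cc^T_{k,\ell}|$, and equality holds only if $\ff$ is canonical.
\end{thm}

The proof in \cite{Kup} has four main ingredients: an approximation theorem derived from the spread lemma, an iterative peeling of the approximating family, counts of the extensions of partial partitions that verify two spreadness conditions, and a block-by-block exposure of a random partition. The peeling has since been refined by Wen and Lv \cite{WL}, and adapted to the partition lattice by Cao, Liao and Zhang \cite{CLZ}. We know of no other proof of Theorem~\ref{thmmain} for all $k$ and $t$. The purpose of this paper is to give a short one.

\subsection{Partitions with fixed profile}
The \emph{profile} of a partition is the multiset of the sizes of its parts. Our argument never uses that these sizes are equal, so we present it for any profile. Let $\uu$ be the family of all partitions of $[n]$ with a given profile, and let $k$ be the size of the largest part. Let $\cc^T\subset\uu$ consist of the partitions in which $T$ lies inside one part, and let $M$ be the common size of the families $\cc^T$ with $|T|=t$. Put
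$$c:=\tfrac12(2k^2+1)^{-2k^2}.$$

\begin{thm}\label{thmprof}
Let $2\le t\le k$ and $n\ge n_0(k)$. If $\ff\subset\uu$ is partially $t$-intersecting and is not contained in any $\cc^T$ with $|T|=t$, then $|\ff|\le(1-c/2)M$.
\end{thm}

Theorem~\ref{thmmain} follows at once: for $t\ge2$ take $\uu=\uu_{k,\ell}$, and for $t=1$ the canonical family is all of $\uu_{k,\ell}$. Theorem~\ref{thmprof} also implies the extension to general profiles that is stated, with the proof omitted, as \cite[Theorem~9]{Kup}.

\subsection{The structure of the paper}
Section~\ref{sec2} outlines the argument and says which of its ideas are borrowed. Section~\ref{sec3} contains the lemmas, and Section~\ref{sec4} derives Theorem~\ref{thmprof} from them.

\section{Sketch of the proof}\label{sec2}
View a partition as the set of pairs that lie inside its parts. Call a family \emph{flat outside $S$} if every pair not contained in $S$ belongs to at most an $n^{-2/3}$ fraction of its members. Let $\ff$ be a large partially $t$-intersecting family.

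\begin{enumerate}
\item Restricting to a popular pair at most $3t$ times, we find a subfamily $\g\subset\ff$ that is flat outside a set $S$ of bounded size.
\item For a partition $Q$, consider the fraction of members of $\g$ all of whose common pairs with $Q$ lie in $S$. Its mean is at least $c$, and by flatness a transposition changes it by $O(n^{-2/3})$. It is therefore concentrated, and it vanishes for only a superpolynomially small fraction of all $Q$. If it does not vanish and $Q\in\ff$, then $Q$ keeps $t$ elements of $S$ together. Hence $\ff$ fills a constant fraction of some $\cc^T$.
\item This makes $\ff\cap\cc^T$ flat outside $T$. The same argument now shows that $\ff\setminus\cc^T$ is negligible.
\item A single member of $\ff\setminus\cc^T$ excludes a constant fraction of $\cc^T$ from $\ff$.
\end{enumerate}

The encoding by pairs and the comparison of gain and loss in step 4 come from \cite{Kup}. Step 1 is a weak form of the passage to a spread subfamily in \cite{Alw,KuZa}, in which we control only single pairs. The concentration inequality is Maurey's \cite{Mau}. The bound on the mean is proved by the switching method familiar from random regular graphs \cite{MW}; for uniform partitions, a constant lower bound on this mean also appears in \cite{MSS}. Concentration of measure has been applied to other matching and intersection problems, for instance in \cite{FK,Gil}. Our contribution is step 2, which replaces both the spread lemma and the peeling.

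\section{Flat families and concentration}\label{sec3}
From now on $2\le t\le k$ are fixed and $n$ is sufficiently large in terms of $k$. The permutations of $[n]$ act transitively on $\uu$. For $P\in\uu$, let $P(x)$ be the part of $P$ that contains $x$. A \emph{pair of $P$} is a $2$-element subset of a part of $P$. Each element lies in fewer than $k$ pairs of $P$. For $\g\subset\uu$ and $X\subset[n]$ put
$$\g[X]:=\{P\in\g: X\text{ is contained in a part of }P\}.$$
Thus $\cc^T=\uu[T]$ and $\cc^\emptyset=\uu$. A non-empty family $\g$ is \emph{flat outside $S$} if $|\g[e]|\le n^{-2/3}|\g|$ for every pair $e\not\subset S$.

Two partitions are \emph{disjoint outside $S$} if all their common pairs are contained in $S$. If a $t$-element set lies in a part of $P$ and in a part of $Q$, then each of its elements belongs to a common pair, because $t\ge2$. Consequently,
\begin{equation}\label{eqstar}
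\begin{gathered}
\text{if $P$ and $Q$ partially $t$-intersect and are disjoint outside $S$,}\\
\text{then $P,Q\in\cc^T$ for some $T\in\tbinom St$.}
\end{gathered}
\end{equation}

We quote the Azuma--Hoeffding inequality \cite{Azu,Hoe}: if $X_0,\ldots,X_n$ is a martingale with $|X_i-X_{i-1}|\le L$ for all $i$, then $\Pr[X_n\le X_0-a]\le\exp(-a^2/(2nL^2))$ for every $a>0$. We need the following standard consequence.

\begin{lem}[Maurey \cite{Mau}]\label{lemconc}
Suppose that $f:\uu\to\mathbb R$ satisfies $|f(\tau Q)-f(Q)|\le L$ for all $Q\in\uu$ and all transpositions $\tau$. Then, for a uniformly random $Q\in\uu$ and $a>0$,
$$\Pr[f(Q)\le\E f-a]\le\exp\Big(-\frac{a^2}{2nL^2}\Big).$$
\end{lem}
\begin{proof}
Write $Q=\sigma Q_0$, where $Q_0$ is fixed and $\sigma$ is a uniformly random permutation, and put $X_i=\E[f(Q)\mid\sigma(1),\ldots,\sigma(i)]$. Fix $\sigma(1),\ldots,\sigma(i-1)$. For two possible values $y,y'$ of $\sigma(i)$, the map $\sigma\mapsto(y\,y')\sigma$ is a bijection between the corresponding sets of permutations, and it changes $f(Q)$ by at most $L$. So the possible values of $X_i$ are within $L$ of each other, and hence of their average $X_{i-1}$. Apply the Azuma--Hoeffding inequality.
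\end{proof}

The next observation takes the place of all counts of partitions.

\begin{obs}\label{obssym}
Let $|S|\le n/3$, and let $\hh\subset\uu$ be invariant under the permutations that fix $S$ pointwise. Then $|\hh[e]|\le\frac{2k}{n}|\hh|$ for every pair $e\not\subset S$.
\end{obs}
\begin{proof}
Write $e=\{x,y\}$ with $y\notin S$. By symmetry, the numbers $|\hh[\{x,y'\}]|$ with $y'\notin S\cup\{x\}$ are all equal. There are at least $n/2$ of them, and their sum is at most $k|\hh|$.
\end{proof}

\begin{lem}\label{lemswitch}
Let $P\in\uu$ and $0\le|T|\le k$. At least $c|\cc^T|$ members of $\cc^T$ are disjoint from $P$ outside $T$.
\end{lem}
\begin{proof}
For $Q\in\cc^T$, let $z(Q)$ be the number of common pairs of $P$ and $Q$ that are not contained in $T$. Let $N_j$ be the number of $Q\in\cc^T$ with $z(Q)\le j$. Since $P$ has at most $kn/2$ pairs, Observation~\ref{obssym} shows that the mean of $z$ over $\cc^T$ is at most $k^2$. By Markov's inequality, $N_{2k^2}\ge\frac12|\cc^T|$. It is therefore enough to show that $N_j\le(2k^2+1)N_{j-1}$ for all $j\ge1$.

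For each $Q\in\cc^T$ with $z(Q)=j$, fix a common pair $\{x,w\}$ of $P$ and $Q$ with $x\notin T$. Choose any $y$ such that
$$y\notin T,\qquad Q(y)\cap P(x)=\emptyset,\qquad P(y)\cap Q(x)=\emptyset.$$
There are at least $n-k-2k^2\ge n/2$ choices, and all of them lie outside $Q(x)$. Exchanging $x$ and $y$ in $Q$ gives a partition $Q'\in\cc^T$. The exchange destroys the pair $\{x,w\}$. The pairs it creates join $x$ to an element of $Q(y)$ or $y$ to an element of $Q(x)$, so none of them is a pair of $P$. Thus $z(Q')\le j-1$.

A given $Q'$ arises in at most $nk^2$ ways. Indeed, there are at most $n$ choices for $x$, at most $k$ for $w\in P(x)$, and at most $k$ for $y\in Q'(w)$, and these determine $Q$. Hence $\frac n2(N_j-N_{j-1})\le nk^2N_{j-1}$, as required.
\end{proof}

We come to the main lemma. Put $\varepsilon:=\exp\big(-c^2n^{1/3}/(32k^2)\big)$.

\begin{lem}\label{lemkey}
Let $\ff\subset\uu$ be partially $t$-intersecting, and suppose that some subfamily $\g\subset\ff$ is flat outside $S$. Then all but at most $\varepsilon|\uu|$ members of $\ff$ belong to $\bigcup_{T\in\binom St}\cc^T$.
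\end{lem}
\begin{proof}
For $Q\in\uu$, let $f(Q)$ be the fraction of $P\in\g$ that are disjoint from $Q$ outside $S$. Applying Lemma~\ref{lemswitch} with $T=\emptyset$ to each $P\in\g$, we get $\E f\ge c$.

A transposition creates or destroys at most $4k$ pairs of $Q$ in total. It can affect whether $P$ is counted in $f(Q)$ only if $P\in\g[e]$ for one of these pairs $e$ with $e\not\subset S$. By flatness, it changes $f$ by at most $L=4kn^{-2/3}$. Lemma~\ref{lemconc} with $a=c$ now shows that $f$ vanishes on at most $\varepsilon|\uu|$ partitions.

If $Q\in\ff$ and $f(Q)>0$, then some $P\in\g\subset\ff$ is disjoint from $Q$ outside $S$. Since $P$ and $Q$ partially $t$-intersect, \eqref{eqstar} gives $Q\in\cc^T$ for some $T\in\binom St$.
\end{proof}

\section{Proof of Theorem~\ref{thmprof}}\label{sec4}
The families $\cc^T$ with $|T|=t$ cover $\uu$, so $M\ge n^{-t}|\uu|$. As $\varepsilon$ decays faster than any power of $n$, we have
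\begin{equation}\label{eqeps}
\varepsilon|\uu|\le cM/2\le M/4.
\end{equation}
We may assume that $|\ff|\ge M/2$, since otherwise there is nothing to prove.

\medskip\noindent\emph{Step 1: a flat subfamily.}
Start with $\ff_0=\ff$, $\uu_0=\uu$ and $S_0=\emptyset$. As long as $\ff_i$ is not flat outside $S_i$, pick a pair $e\not\subset S_i$ with $|\ff_i[e]|>n^{-2/3}|\ff_i|$ and put
$$\ff_{i+1}=\ff_i[e],\qquad\uu_{i+1}=\uu_i[e],\qquad S_{i+1}=S_i\cup e.$$
Then $\ff_i\subset\uu_i$, $|S_i|\le2i$, and $\uu_i$ is invariant under the permutations that fix $S_i$ pointwise. If the process reached $i=3t+1$, Observation~\ref{obssym} would give
$$\tfrac12n^{-t-2i/3}|\uu|\le|\ff_i|\le|\uu_i|\le(2k/n)^i|\uu|.$$
This says that $n^{1/3}\le2(2k)^{3t+1}$, which is false for large $n$. So $\ff$ has a subfamily that is flat outside a set $S$ with $|S|\le6t$.

\medskip\noindent\emph{Step 2: a popular $t$-element set.}
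By Lemma~\ref{lemkey} and \eqref{eqeps}, at least $M/4$ members of $\ff$ are covered by the families $\cc^T$ with $T\in\binom St$. There are at most $2^{6t}$ such families, so we can fix a $t$-element set $T$ with $|\ff[T]|\ge2^{-6t-2}M$.

\medskip\noindent\emph{Step 3: few members of $\ff$ lie outside $\cc^T$.}
For every pair $e\not\subset T$, Observation~\ref{obssym} gives
$$\big|\ff[T][e]\big|\le\big|\cc^T[e]\big|\le\frac{2k}{n}M\le\frac{2^{6t+3}k}{n}|\ff[T]|\le n^{-2/3}|\ff[T]|.$$
Thus $\ff[T]$ is flat outside $T$. Lemma~\ref{lemkey} with $S=T$ yields
\begin{equation}\label{eqout}
|\ff\setminus\cc^T|\le\varepsilon|\uu|\le cM/2.
\end{equation}

\medskip\noindent\emph{Step 4: many members of $\cc^T$ lie outside $\ff$.}
By assumption, there is $P\in\ff\setminus\cc^T$. By Lemma~\ref{lemswitch}, at least $cM$ members of $\cc^T$ are disjoint from $P$ outside $T$. Since $P\notin\cc^T$, it follows from \eqref{eqstar} that none of them partially $t$-intersects $P$. Hence none of them is in $\ff$, and \eqref{eqout} gives
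$$|\ff|\le(1-c)M+cM/2=(1-c/2)M.$$
This proves Theorem~\ref{thmprof}, and with it Theorem~\ref{thmmain}.\qed

\medskip
We end with two remarks. First, steps 1--3 work with $|\ff|\ge\alpha M$ in place of $|\ff|\ge M/2$, for any fixed $\alpha>0$ and $n\ge n_0(k,\alpha)$. So every partially $t$-intersecting family of that size has at most $\varepsilon|\uu|$ members outside some $\cc^T$, which recovers the stability noted in \cite{Kup}. Second, Theorem~\ref{thmmain} does not specify how large $\ell$ has to be, and we have not tried to optimize this. Our argument works for $n\ge k^{Ck^2}$ with an absolute constant $C$, whereas the proof in \cite{Kup} indicates the smaller threshold $\ell\ge k^{Ck}$.

\end{document}
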